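\documentclass[11pt]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\poly}{\operatorname{poly}}

\begin{document}

\title{Approximability of Thiele Rules and Concave Coverage in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Thiele rule elects the $k$ candidates that maximize the total utility of the
voters, where a voter's utility is a concave function of the number of elected
candidates she approves. Proportional Approval Voting is the best-known
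example. We determine when such rules have a polynomial-time approximation
scheme (PTAS) if each voter approves the candidates close to her in Euclidean
space. On the line, an optimal committee is known to be computable in polynomial
time. We settle the remaining dimensions:
\begin{enumerate}
  \item
    In the plane, every Thiele rule has a deterministic PTAS. Each voter may
    have her own radius and her own concave utility, given as part of the
    input. The same holds for balls in any graph that excludes a fixed minor.
  \item
    From dimension three on, no non-linear Thiele rule has a PTAS unless
    $\mathsf{P}=\mathsf{NP}$.
\end{enumerate}
Earlier approximation schemes in the plane were for maximum coverage, in which
only a voter's first representative counts.
\end{abstract}

\section{Introduction}

Maximum coverage asks for $k$ sets that together contain as many elements as
possible. In many applications an element keeps gaining from a second or third
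set, though at a diminishing rate: a voter likes to have several
representatives, and a household is safer with several ambulances in range. The
resulting concave objectives are well understood on arbitrary set systems, and
plain coverage is well understood on geometric ones. In this paper we treat
concave objectives on geometric set systems.

\paragraph{Concave coverage.}
In the language of elections, each voter $v$ approves a set $B_v$ of candidates,
and a committee $S$ of size $k$ has score $\sum_v\varphi(|S\cap B_v|)$ for a
nondecreasing concave function $\varphi$. Maximizing this score is the
\emph{Thiele rule} of $\varphi$; see \cite{LS23} for background. The choice
$\varphi(x)=\min\{x,1\}$ gives maximum coverage, or the Chamberlin--Courant
rule. The choice $\varphi(x)=1+\frac12+\dots+\frac1x$ gives Proportional
Approval Voting (PAV). Other examples are maximum multi-coverage, with
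$\varphi(x)=\min\{x,\ell\}$, and the maximum expected covering problem of
location theory \cite{Das83}, with $\varphi(x)=1-q^x$.

The score is submodular, so the greedy algorithm achieves $1-1/e$ \cite{NWF78},
which is optimal for maximum coverage \cite{Fei98}. Tight ratios for other
functions $\varphi$ were found by Dudycz, Manurangsi, Marcinkowski and Sornat
\cite{DMMS20}, by Barman, Fawzi, Ghoshal and G\"urp{\i}nar \cite{BFGG22}, and by
Barman, Fawzi and Ferm\'e \cite{BFF21}. For PAV the tight ratio is about
$0.7965$.

\paragraph{Euclidean elections.}
A standard way to restrict the input is to place voters and candidates in $\R^d$
and let each voter approve the candidates near her \cite{EL15,GBSF21}. The case
$d=1$ is now solved. Peters \cite{Pet18} gave a polynomial-time algorithm for
the case that the approval sets are intervals of candidates. The case that each
candidate is approved by an interval of voters was resolved by Manurangsi and
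Sornat \cite{MS26} and by Avramidis, Lassota, Schmidt-Kraepelin and Vetta
\cite{ALSV26}, who also allow both voters and candidates to have radii.

For $d=2$, Godziszewski, Batko, Skowron and Faliszewski \cite{GBSF21} showed
that PAV and many other rules remain $\mathsf{NP}$-hard. This leaves the
question of how well they can be approximated in the plane. To our knowledge, no
polynomial-time algorithm for PAV in the plane was known to beat the ratio
$0.7965$ of the general case.

\paragraph{Local search.}
Many geometric packing and covering problems have a PTAS by local search
\cite{MR10,CH12}. The analysis builds a planar graph on the union of a local and
a global optimum, and cuts it into small pieces, each of which suggests an
exchange. Badanidiyuru, Kleinberg and Lee \cite{BKL12} showed that local search
is a PTAS for maximum coverage with halfplanes. The work closest to ours is by
Chaplick, De, Ravsky and Spoerhase \cite{CDRS18}, who adapted the planar
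analysis to a cardinality constraint and obtained a PTAS for maximum coverage
with disks, among other families. Their argument shows that an element covered
by both solutions stays covered in each exchange; it does not control how often
the element is covered. Local search has also been used for packing and covering
with multiplicities, where it yields a PTAS when the capacities or demands are
bounded by a constant \cite{BGRR18,RR22}.

\paragraph{Results.}
Our main result, Theorem~\ref{thm:main}, is a deterministic PTAS for concave
coverage when the approval sets are balls in an edge-weighted graph that
excludes a fixed minor. Nothing is assumed about the radii, the sizes of the
balls, or the utilities beyond monotonicity and concavity. In particular, the
number of representatives that matter to a voter may be unbounded and may differ
from voter to voter. The algorithm reads only the approval sets and the
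utilities, so it needs neither the graph nor an embedding.

As a consequence, every Thiele rule has a PTAS in the plane, under any norm
(Corollary~\ref{cor:plane}). The same is true for ordered weighted averages of
utilities that decrease with distance (Corollary~\ref{cor:owa}). We complement
this by showing that no non-linear Thiele rule has a PTAS in $\R^3$
(Theorem~\ref{thm:hard}). Figure~\ref{fig:status} shows the resulting
classification.

The proof has two main ingredients. The first is a graph with small separators
in which every member of a ball has many neighbors in the same ball. It replaces
the planar exchange graph and takes care of voters with few representatives. The
second is a smoothing of the utilities that makes small exchanges act almost
linearly on voters with many representatives.

We borrow several tools. The graph is analyzed with the sampling method of
Clarkson and Shor \cite{CS89}, the contraction of Voronoi cells as in
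\cite{CKM19}, and Lee's separator theorem \cite{Lee17}. We divide it following
Frederickson \cite{Fre87} and balance the pieces following \cite{CDRS18}.
Running local search on an auxiliary objective goes back to \cite{KMSV98}. To
separate the two kinds of voters we give up a light range of intermediate sizes,
as Dell, Kim, Lampis, Mitsou and M\"omke \cite{DKLMM17} do with clause lengths in
MAX-SAT.

The exponent of our running time is exponential in $1/\eps$, and we do not know
whether this is necessary. We also leave open the variant in which candidates
have costs and the committee has a budget.

\begin{figure}[t]
  \centering
  \begin{tikzpicture}[rounded corners]
    \node[fill=green!60,label={[gray]above:\cite{ALSV26}}] (a) at (0,0) {$\R^1$};
    \node[fill=cyan!60,label={[gray]above:C\ref{cor:plane}}] (b) at (2.5,0) {$\R^2$};
    \node[fill=red!45,label={[gray]above:T\ref{thm:hard}}] (c) at (6,0.7) {$\R^3$};
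    \node[fill=cyan!60,label={[gray]below:T\ref{thm:main}}] (d) at (6,-0.7)
      {minor-free graphs};
    \draw[-latex] (a) -- (b);
    \draw[-latex] (b) -- (c);
    \draw[-latex] (b) -- (d);
  \end{tikzpicture}
  \caption{\label{fig:status}%
    Non-linear Thiele rules when approval sets are balls. Each arrow leads from
    a special case to a more general one. \emph{Green}: solvable exactly in
    polynomial time. \emph{Blue}: every rule has a PTAS, and PAV is
    $\mathsf{NP}$-hard \cite{GBSF21}. \emph{Red}: no PTAS unless
    $\mathsf{P}=\mathsf{NP}$.}
\end{figure}

\section{Preliminaries}

\paragraph{Concave coverage.}
An instance consists of a set $C$ of $n$ candidates, an integer $1\le k\le n$,
and a set of voters. Each voter $v$ has an approval set $B_v\subseteq C$ and a
nondecreasing concave utility $\varphi_v\colon\{0,\dots,k\}\to\mathbb{Q}$ with
$\varphi_v(0)=0$, given by its values. Weights of voters can be absorbed into
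the utilities. The \emph{score} of $S\subseteq C$ is
\[
  f(S)=\sum_v\varphi_v(|S\cap B_v|).
\]
A \emph{committee} is a set of $k$ candidates, and $\OPT$ is the largest score
of a committee. We extend $\varphi_v$ to $[0,\infty)$ by linear interpolation,
keeping it constant beyond $k$. It remains nondecreasing and concave.

\paragraph{Concave and submodular functions.}
If $\varphi$ is nondecreasing and concave on $[0,\infty)$ with $\varphi(0)=0$,
then $\varphi(\tau x)\ge\tau\varphi(x)$ for $\tau\in[0,1]$, and
$x\varphi'(x)\le\varphi(x)$ wherever the derivative exists. Next, let $\gamma$
be concave on an interval containing $0$, with $\gamma(0)=0$. If the numbers
$\delta_i$ are all nonnegative or all nonpositive, and their sum $\Delta$ lies
in the interval, then
\begin{equation}\label{eq:sign}
  \sum_i\gamma(\delta_i)\ge\gamma(\Delta),
\end{equation}
because $\gamma(\delta_i)\ge(\delta_i/\Delta)\gamma(\Delta)$ when $\Delta\ne0$.

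A sum $g(S)=\sum_v\psi_v(|S\cap B_v|)$ with nondecreasing concave $\psi_v$ and
$\psi_v(0)=0$ is monotone and submodular, and $g(\emptyset)=0$. We use two
standard consequences.
\begin{enumerate}[label=(S\arabic*)]
  \item\label{s:loss}
    For pairwise disjoint $A_i\subseteq A$, we have
    $\sum_i\bigl(g(A)-g(A\setminus A_i)\bigr)\le g(A)$.
  \item\label{s:part}
    For disjoint $S$ and $Y\neq\emptyset$ and an integer $0\le s\le|Y|$, some
    $Y'\subseteq Y$ of size $s$ satisfies
    $g(S\cup Y')-g(S)\ge\frac{s}{|Y|}\bigl(g(S\cup Y)-g(S)\bigr)$.
\end{enumerate}
For \ref{s:loss}, remove the sets $A_i$ one after another. For \ref{s:part}, add
the elements of $Y$ one by one and keep the $s$ with the largest marginal gains.

\paragraph{Ball instances.}
An instance is a \emph{ball instance} over a metric space if each voter and each
candidate can be given a location in the space and a radius $\rho\ge0$ so that
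\[
  B_v=\{\,c\in C : \dist(v,c)\le\rho_v+\rho_c\,\}.
\]
Several of them may share a location. In $\R^d$ this is the model of
\cite{GBSF21}; taking all $\rho_c=0$ gives ordinary balls around the voters. For
a finite graph with nonnegative real edge lengths, locations are vertices and
$\dist$ is the shortest-path distance.

\paragraph{Minors and separators.}
Fix $h\ge5$. By Mader's theorem \cite{Mad67}, there is a constant
$\kappa=\kappa(h)$ such that every simple $K_h$-minor-free graph on $N$ vertices
has at most $\kappa N$ edges. Attaching leaves, subdividing edges, and joining
two components by an edge all preserve $K_h$-minor-freeness.

A \emph{balanced separator} of an $N$-vertex graph is a vertex set whose removal
leaves components of size at most $2N/3$. A \emph{region intersection graph}
over $G$ has one vertex for each member of a family of connected vertex sets of
$G$, and two vertices are adjacent if their sets intersect.

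\begin{theorem}[Lee \cite{Lee17}]\label{thm:lee}
  For every $h$ there is a constant $c_h$ such that the following holds. Every
  region intersection graph over a $K_h$-minor-free graph that has at least two
  vertices and $M$ edges has a balanced separator of size at most
  $c_h\sqrt{M}$.
\end{theorem}

\section{Balls in Minor-Free Graphs}

In this section we prove our main result.

\begin{theorem}\label{thm:main}
  Fix $h$. There is a deterministic algorithm that, given $0<\eps\le1/2$ and a
  ball instance over a $K_h$-minor-free graph, outputs a committee of score at
  least $(1-\eps)\OPT$. It runs in time $n^{2^{O(\eps^{-1}\log\eps^{-1})}}\poly(L)$,
  where $L$ is the length of the input, and it reads only $k$, the sets $B_v$
  and the functions $\varphi_v$.
\end{theorem}

Here is the idea. Let $A$ be a local optimum and $O$ a global one. We split the
passage from $A$ to $O$ into small exchanges. None of them improves $A$, so it
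is enough to show that their effects add up to roughly $f(O)-f(A)$. Consider one
voter. If all exchanges move her number of representatives in the same
direction, then \eqref{eq:sign} gives what we want. If some raise it and others
lower it, concavity works against us, since the losses are charged at a steeper
slope than the gains.

We avoid this in two different ways. For a voter with at most $d$
representatives in $A\setminus O$, geometry helps: every exchange that removes
one of them can be made to bring in enough replacements. This needs exchanges of
size proportional to $d$, and is done in Section~\ref{sec:exchange}. For a voter
with far more representatives than the size of an exchange, the two slopes are
nearly equal, provided that her utility has no sharp corner. We remove corners in
Section~\ref{sec:smooth}. Neither argument applies to the voters in between. In
Section~\ref{sec:algo} we choose $d$ so that they carry little of the optimum.

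Throughout the section, we assume that $h\ge 5$, that $1/\eps$ is an integer,
and that $\eps\le1/8$. We prove the ratio $1-13\eps$; the theorem then follows
by rescaling $\eps$.

\subsection{Exchanges between two committees}\label{sec:exchange}

We first normalize the graph $G$. Make it connected by joining its components
with very long edges. Let $\rho^*=1+\max_c\rho_c$, and move each candidate $c$
to a new leaf, attached to its old location by an edge of length
$\rho^*-\rho_c>0$. We identify $c$ with this leaf. Now
$B_v=\{c:\dist(v,c)\le\rho_v+\rho^*\}$, and $G$ is still $K_h$-minor-free.

Fix a numbering of the candidates. For a vertex $x$, let $\prec_x$ order the
candidates by their distance from $x$, with ties broken by the numbering. Each
candidate is first in the order at its own leaf, and $B_v$ is an initial segment
of the order at the location of $v$. Moreover,
\begin{equation}\label{eq:path}
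  \text{if $y$ is on a shortest path from $x$ to $c$, and $c'\prec_y c$, then
  $c'\prec_x c$.}
\end{equation}
Indeed,
$\dist(x,c')\le\dist(x,y)+\dist(y,c')\le\dist(x,y)+\dist(y,c)=\dist(x,c)$. If
equality holds throughout, then $c'$ and $c$ are tied at $y$, so $c'$ has the
smaller number.

\begin{lemma}\label{lem:support}
  There is a constant $c^*=c^*(h)\ge1$ such that, for every $X\subseteq C$ and
  every integer $t\ge1$, some graph $H$ with vertex set $X$ has the following
  properties.
  \begin{enumerate}[label=(\alph*)]
    \item\label{h:local}
      For every voter $v$ and every $c\in X\cap B_v$, the closed neighborhood of
      $c$ in $H$ contains at least $\min\{t,|X\cap B_v|\}$ elements of $B_v$.
    \item\label{h:sep}
      For every $Y\subseteq X$ with $|Y|\ge2$, the graph $H[Y]$ has a balanced
      separator of size at most $c^*\sqrt{t|Y|}$.
  \end{enumerate}
\end{lemma}
\begin{proof}
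  For $c\in X$ and a vertex $x$, let $\rk_x(c)$ be the position of $c$ in the
  restriction of $\prec_x$ to $X$. Let $G'$ arise from $G$ by placing a midpoint
  on every edge. The region $U_c\subseteq V(G')$ consists of all vertices $x$ of
  $G$ with $\rk_x(c)\le t$, together with the midpoints of their incident edges.
  By \eqref{eq:path}, the rank of $c$ does not increase along a shortest path
  to $c$, so $U_c$ is connected. Let $H$ be the intersection graph of the
  regions.

  To prove \ref{h:local}, let $q$ be the location of $v$. Suppose first that
  $\rk_q(c)\le t$. The first $\min\{t,|X\cap B_v|\}$ elements of $X$ at $q$ lie
  in $B_v$. Their regions contain $q$, and so does $U_c$. Now suppose that
  $\rk_q(c)>t$. On a shortest path from $q$ to $c$, let $y$ be the last vertex
  with $\rk_y(c)>t$, and let $y'$ be its successor. The first $t$ elements of
  $X$ at $y$ precede $c$ at $y$. By \eqref{eq:path} they precede $c$ at $q$, so
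  they lie in $B_v$. Their regions contain the midpoint of $yy'$, and so does
  $U_c$.

  To prove \ref{h:sep}, we bound the number of edges of $H[Y]$. Let $Y'$ contain
  each element of $Y$ independently with probability $p=1/(2t)$. The \emph{cell}
  of $c\in Y'$ is the set of vertices of $G$ at which $c$ is the first element
  of $Y'$. The cells are disjoint, and by \eqref{eq:path} they are connected.
  Contracting them yields a minor of $G$, so at most $\kappa|Y'|$ pairs of cells
  are adjacent.

  Let $uw$ be an edge of $H[Y]$. There are vertices $x,y$ of $G$, equal or
  adjacent, with $\rk_x(u)\le t$ and $\rk_y(w)\le t$. At most $2t-2$ elements of
  $X\setminus\{u,w\}$ precede $u$ at $x$ or precede $w$ at $y$. With probability
  at least $p^2(1-p)^{2t-2}\ge p^2/e$, the sample contains $u$ and $w$ and none
  of these elements. In that case, \eqref{eq:path} shows that every vertex on a
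  shortest path from $x$ to $u$, or from $y$ to $w$, is in the cell of $u$ or in
  the cell of $w$. The two paths give a walk from $u$ to $w$ inside these two
  cells, so the cells are adjacent. Taking expectations, we obtain
  $|E(H[Y])|\cdot p^2/e\le\kappa p|Y|$, that is,
  $|E(H[Y])|\le2e\kappa t|Y|$. Since $H[Y]$ is a region intersection graph over
  $G'$, Theorem~\ref{thm:lee} gives \ref{h:sep}.
\end{proof}

The next lemma is Frederickson's division \cite{Fre87}. We include the proof
because the separator constant will grow with $t$.

\begin{lemma}\label{lem:division}
  Let $\beta\ge1$, and let $H$ be a graph in which every induced subgraph with
  $N\ge2$ vertices has a balanced separator of size at most $\beta\sqrt N$. Let
  $r=\lceil(16\beta/\eps)^2\rceil$. Then there are vertex sets $Y_1,\dots,Y_s$,
  each of size at most $r$, such that every vertex and every edge of $H$ lies in
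  one of them, and $\sum_j|Y_j|\le(1+\eps)|V(H)|$.
\end{lemma}
\begin{proof}
  Start with the single set $V(H)$. While some set $Y$ has size $N>r$, take a
  balanced separator $Z$ of $H[Y]$ with $|Z|\le\beta\sqrt N\le N/16$. Group the
  components of $H[Y]-Z$ into two sets $P$ and $Q$ of size at most $2N/3$ each,
  and replace $Y$ by $P\cup Z$ and $Q\cup Z$. All vertices and edges remain
  covered. The new sets have size at most $3N/4$ each, and total size at most
  $(1+\beta/\sqrt N)N$.

  By induction on the recursion tree, the total size of the final sets is at
  most $|V(H)|$ times the largest product of the factors $1+\beta/\sqrt N$ along
  a root-to-leaf path. The sizes $N$ of the split sets on such a path exceed $r$
  and shrink by a factor $3/4$ in each step. Hence the product is at most
  \[
    \exp\Bigl(\frac{\beta}{\sqrt r}\sum_{j\ge0}(3/4)^{j/2}\Bigr)
    \le\exp(8\beta/\sqrt r)\le e^{\eps/2}\le1+\eps.\qedhere
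  \]
\end{proof}

We now turn the pieces into exchanges that almost preserve cardinality.

\begin{lemma}\label{lem:exchange}
  There is a positive integer $K=K(h)$ with the following property. Let
  $A',O'\subseteq C$ be disjoint sets of the same size $m\ge1$, let $d\ge1$ be
  an integer, and let $R=Kd/\eps^3$. Then there are at most $m$ pairs
  $(A_i,O_i)$ such that
  \begin{enumerate}[label=(\roman*)]
    \item\label{x:cover}
      the $A_i$ are pairwise disjoint subsets of $A'$, and the $O_i$ are
      nonempty sets with union $O'$;
    \item\label{x:size}
      $|A_i|\le R$, $|O_i|\le R$, and $|A_i|\ge(1-4\eps)|O_i|$;
    \item\label{x:local}
      if $|A'\cap B_v|\le d$ and $A_i\cap B_v\ne\emptyset$, then
      $|O_i\cap B_v|\ge\min\{d,|O'\cap B_v|\}$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Apply Lemma~\ref{lem:support} with $X=A'\cup O'$ and $t=2d$, and then
  Lemma~\ref{lem:division} with $\beta=c^*\sqrt{2d}$. We obtain sets
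  $Y_1,\dots,Y_s$ of size at most $r=O(d/\eps^2)$. Choose $K$, depending only on
  $c^*$, so that $3r/\eps\le R$.

  Let $P_j$ be the set of elements of $A'$ that lie in $Y_j$ and in no other of
  these sets, and let $Q_j=Y_j\cap O'$. Every edge of $H$ at an element of $P_j$
  lies in $Y_j$, so all neighbors of $P_j$ in $O'$ belong to $Q_j$. Each
  occurrence of an element in the sets $Y_j$ beyond its first one increases
  $\sum_j|Q_j|-\sum_j|P_j|$ by at most one, and there are at most $2\eps m$ such
  occurrences. Since $\sum_j|P_j|\le m\le\sum_j|Q_j|$, it follows that
  \[
    \mu:=\frac{\sum_j|P_j|}{\sum_j|Q_j|}\in[1-2\eps,1].
  \]

  The numbers $b_j=|P_j|-\mu|Q_j|$ lie in $[-r,r]$ and sum to zero. Reorder them
  so that every prefix sum lies in $[-r,r]$: append a nonpositive number when
  the current sum is nonnegative, and a positive one otherwise. Scan the indices
  in this order, and close a block as soon as its \emph{weight} $\sum|Q_j|$
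  reaches $r/\eps$. Add any leftover indices to the last block. If no block is
  ever closed, all indices form one block. For the $i$-th block, let $A_i$ be
  the union of its sets $P_j$, let $O_i$ be the union of its sets $Q_j$, and let
  $M_i$ be its weight. Property \ref{x:cover} is immediate.

  We have $|O_i|\le M_i\le2r/\eps+r$. The difference $|A_i|-\mu M_i$ is the sum
  of the $b_j$ over the block. It is zero if there is only one block, and
  otherwise its absolute value is at most $2r\le2\eps M_i$. Therefore
  $|A_i|\ge(1-4\eps)M_i$ and $|A_i|\le M_i+2r\le3r/\eps$, which proves
  \ref{x:size}. In particular, each $A_i$ is nonempty, so there are at most $m$
  pairs.

  For \ref{x:local}, write $a=|A'\cap B_v|\le d$ and $o=|O'\cap B_v|$, and take
  $c\in A_i\cap B_v$. By Lemma~\ref{lem:support}\ref{h:local}, $c$ has at least
  $\min\{2d,a+o\}-a\ge\min\{d,o\}$ neighbors in $O'\cap B_v$. All of them belong
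  to $O_i$.
\end{proof}

\subsection{Smoothing the utilities}\label{sec:smooth}

Let $\varphi$ be the utility of a voter. We replace it by the average
\[
  \psi(x)=\frac1\eps\int_{1-\eps}^1\varphi(\tau x)\,d\tau .
\]
Then $\psi$ is nondecreasing and concave, $\psi(0)=0$, and
\begin{equation}\label{eq:close}
  (1-\eps)\varphi(x)\le\psi(x)\le\varphi(x).
\end{equation}
As $\varphi$ is piecewise linear, the values $\psi(0),\dots,\psi(k)$ are
rational and can be computed in polynomial time. The point of the averaging is
that \eqref{eq:sign} now holds approximately for small changes of either sign.

\begin{lemma}\label{lem:smooth}
  Let $R>0$ and $x\ge32R/\eps^2$, and put $\gamma(\delta)=\psi(x+\delta)-\psi(x)$.
  Let $\delta_1,\dots,\delta_s\in[-R,R]$, and suppose that the negative ones
  have sum at least $-x$. Then
  \[
    \sum_i\gamma(\delta_i)\ge\gamma\Bigl(\sum_i\delta_i\Bigr)-\eps\varphi(x).
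  \]
\end{lemma}
\begin{proof}
  For $y>0$ we have $y\psi(y)=\frac1\eps\int_{(1-\eps)y}^y\varphi(z)\,dz$. Thus
  $\psi'$ is continuous and piecewise continuously differentiable on
  $(0,\infty)$. Differentiating twice gives, for all but finitely many $y$,
  \[
    2\psi'(y)+y\psi''(y)
    =\frac{\varphi'(y)-(1-\eps)^2\varphi'((1-\eps)y)}{\eps}
    \ge-\frac{\varphi(y)}{\eps y}.
  \]
  Since $\psi'(y)\le\psi(y)/y\le\varphi(y)/y$, we get
  $-\psi''(y)\le(2+1/\eps)\varphi(y)/y^2\le2\varphi(y)/(\eps y^2)$. For
  $y\ge x/2$ we have $\varphi(y)/y^2\le4\varphi(x)/x^2$. Put
  $\sigma^-=\psi'(x-R)$ and $\sigma^+=\psi'(x+R)$. As $R\le x/2$, integrating
  over $[x-R,x+R]$ yields
  \[
    0\le\sigma^--\sigma^+\le\frac{16R\,\varphi(x)}{\eps x^2}.
  \]

  Let $\Delta=\sum_i\delta_i$. By concavity, $\gamma(\delta)\ge\sigma^+\delta$
  on $[0,R]$ and $\gamma(\delta)\ge\sigma^-\delta$ on $[-R,0]$. Hence
  \[
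    \sum_i\gamma(\delta_i)\ge\sigma^+\Delta-(\sigma^--\sigma^+)x.
  \]
  On the other hand, the tangent at $R$ and the bound $\gamma(R)\le\sigma^-R$
  give
  \[
    \gamma(\Delta)\le\gamma(R)+\sigma^+(\Delta-R)
    \le\sigma^+\Delta+(\sigma^--\sigma^+)R.
  \]
  The two right-hand sides differ by
  $(\sigma^--\sigma^+)(x+R)\le32R\varphi(x)/(\eps x)\le\eps\varphi(x)$.
\end{proof}

\subsection{Approximation algorithm}\label{sec:algo}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\psi_v$ be the smoothed utility of voter $v$, and define
\[
  g(S)=\sum_v\psi_v(|S\cap B_v|),\qquad
  \lambda=32K/\eps^5,\qquad b=\lambda^{1/\eps}.
\]
By \eqref{eq:close}, we have $(1-\eps)f\le g\le f$. The algorithm starts from
any committee $A$ that contains a candidate $c$ maximizing $g(\{c\})$. While
there is a committee $A^*$ with $|A\setminus A^*|\le b$ and
$g(A^*)>(1+\eps/k)g(A)$, it replaces $A$ by $A^*$. When no such committee exists,
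it outputs $A$.

By submodularity, the initial value of $g$ is at least a $1/k$ fraction of its
maximum over all committees. So there are $O(\eps^{-1}k\log k)$ replacements,
and each is found by trying at most $(n+1)^{2b}$ committees. This gives the
claimed running time.

Let $A$ be the output and $O$ a committee with $f(O)=\OPT$. We may assume that
$A\neq O$. Put $A'=A\setminus O$ and $O'=O\setminus A$, and for each voter let
$a_v=|A'\cap B_v|$. The $1/\eps$ intervals $(\lambda^j,\lambda^{j+1}]$ with
$0\le j<1/\eps$ are disjoint. Hence one of the numbers $d=\lambda^j$ satisfies
\begin{equation}\label{eq:gap}
  \sum_{v\,:\,d<a_v\le\lambda d}\psi_v(|O\cap B_v|)\le\eps\,g(O).
\end{equation}
Apply Lemma~\ref{lem:exchange} to $A'$, $O'$ and this $d$. Note that
$32R/\eps^2=\lambda d$ and $R\le b$. Let $S_i=(A\setminus A_i)\cup O_i$. We
bound
\[
  T=\sum_i\bigl(g(S_i)-g(A)\bigr)
\]
from above and from below.

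\medskip\noindent\emph{Upper bound.}
Write $\ell_i=g(A)-g(A\setminus A_i)$ and $u_i=g(S_i)-g(A\setminus A_i)$. By
\ref{s:part} and \ref{x:size}, some subset of $O_i$ of size
$\min\{|A_i|,|O_i|\}$ gains at least $(1-4\eps)u_i$ when it is added to
$A\setminus A_i$. Fill up the resulting set with elements of $A_i$ until it has
size $k$. This committee is among those that the algorithm tried in its last
round. Therefore $(1-4\eps)u_i-\ell_i\le\eps g(A)/k$, and since $\eps\le1/8$,
\[
  g(S_i)-g(A)=u_i-\ell_i
  \le\frac{4\eps\ell_i+\eps g(A)/k}{1-4\eps}
  \le8\eps\ell_i+\frac{2\eps}{k}g(A).
\]
There are at most $k$ indices, and $\sum_i\ell_i\le g(A)$ by \ref{s:loss}. Thus
\begin{equation}\label{eq:upper}
  T\le10\eps\,g(A).
\end{equation}

\medskip\noindent\emph{Lower bound.}
Fix a voter $v$ and omit the index $v$. Let
\[
  x=|A\cap B|,\quad y=|O\cap B|,\quad o=|O'\cap B|,\quad
  \alpha_i=|A_i\cap B|,\quad \omega_i=|O_i\cap B|,
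\]
and put $\delta_i=\omega_i-\alpha_i$ and $\gamma(\delta)=\psi(x+\delta)-\psi(x)$.
The voter contributes $T_v=\sum_i\gamma(\delta_i)$ to $T$. By \ref{x:cover}, we
have $\sum_i\alpha_i\le a\le x$ and $\sum_i\omega_i\ge o$. So
$\sum_i\delta_i\ge o-a=y-x$, and
\begin{equation}\label{eq:total}
  \gamma\Bigl(\sum_i\delta_i\Bigr)\ge\gamma(o-a)=\psi(y)-\psi(x).
\end{equation}
We distinguish three cases.

\begin{itemize}
  \item \emph{Few representatives: $a\le d$.}
    We claim that $T_v\ge\psi(y)-\psi(x)$. If all $\delta_i$ are nonnegative,
    this follows from \eqref{eq:sign} and \eqref{eq:total}. Otherwise the set
    $J=\{i:\delta_i<0\}$ is nonempty. For $i\in J$ we have $\alpha_i>0$, so
    \ref{x:local} gives $\min\{d,o\}\le\omega_i<\alpha_i\le d$. This forces
    $\omega_i\ge o$. Consequently $\sum_{i\in J}\delta_i\ge|J|\,o-a\ge o-a$. The
    terms outside $J$ are nonnegative, so \eqref{eq:sign} yields
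    \[
      T_v\ge\sum_{i\in J}\gamma(\delta_i)
      \ge\gamma\Bigl(\sum_{i\in J}\delta_i\Bigr)\ge\gamma(o-a)=\psi(y)-\psi(x).
    \]
  \item \emph{The intermediate range: $d<a\le\lambda d$.}
    Ignoring all gains and using \eqref{eq:sign}, we obtain
    \[
      T_v\ge\sum_i\gamma(-\alpha_i)\ge\gamma(-x)=-\psi(x).
    \]
    This falls short of $\psi(y)-\psi(x)$ by $\psi(y)$.
  \item \emph{Many representatives: $a>\lambda d$.}
    Here $x\ge32R/\eps^2$. By \ref{x:size} we have $|\delta_i|\le R$, and the
    negative $\delta_i$ have sum at least $-\sum_i\alpha_i\ge-x$.
    Lemma~\ref{lem:smooth} and \eqref{eq:total} give
    $T_v\ge\psi(y)-\psi(x)-\eps\varphi(x)$.
\end{itemize}
Summing over all voters and using \eqref{eq:gap} for the intermediate range, we
get
\begin{equation}\label{eq:lower}
  T\ge g(O)-g(A)-\eps\,g(O)-\eps f(A).
\end{equation}

Together, \eqref{eq:upper} and \eqref{eq:lower} imply
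\[
  (1-\eps)^2\,\OPT\le(1-\eps)g(O)\le(1+10\eps)g(A)+\eps f(A)\le(1+11\eps)f(A).
\]
Hence $f(A)\ge(1-13\eps)\OPT$, as required.
\end{proof}

\section{Euclidean Elections}

We now return to Euclidean space. Distances between voters and candidates in the
plane can be realized by a planar graph, so Theorem~\ref{thm:main} applies. In
three dimensions, pairs of candidates cut out by balls can form any graph, and
this makes every non-linear rule hard to approximate.

\subsection{Approximation in two dimensions}

\begin{corollary}\label{cor:plane}
  Concave coverage has a deterministic PTAS on ball instances over $\R^2$ with
  any norm. In particular, PAV and all other Thiele rules have a PTAS on
  two-dimensional Euclidean elections.
\end{corollary}
\begin{proof}
  Draw the segment between every voter and every candidate. Place a vertex at
  every endpoint and every crossing, merge overlapping parts of segments, and
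  give each resulting edge its length in the norm. This is a planar graph. The
  graph distance between a voter and a candidate is at most their distance in
  the norm, because their segment is present. It is at least that distance by
  the triangle inequality. So we have a ball instance over a $K_5$-minor-free
  graph, and Theorem~\ref{thm:main} applies. The graph is needed only in the
  analysis.
\end{proof}

The result extends from approvals to graded preferences, in the ordered weighted
average (OWA) model of Skowron, Faliszewski and Lang \cite{SFL16}. There, voter
$v$ assigns a value $u_v(c)\ge0$ to each candidate and has weights
$w_{v,1}\ge\dots\ge w_{v,k}\ge0$. Her utility for a committee is
$\sum_jw_{v,j}z_j$, where $z_j$ is the $j$-th largest of her values for its
members.

\begin{corollary}\label{cor:owa}
  Suppose that voters and candidates are located in a normed plane or in a
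  $K_h$-minor-free graph, and that $u_v(c)\ge u_v(c')$ whenever
  $\dist(v,c)\le\dist(v,c')$. Then maximizing the total OWA utility has a
  deterministic PTAS.
\end{corollary}
\begin{proof}
  Let $W_v(j)=w_{v,1}+\dots+w_{v,j}$, which is nondecreasing and concave in $j$.
  For $\theta>0$, the set $B_{v,\theta}=\{c:u_v(c)\ge\theta\}$ is empty or
  consists of the candidates in a ball around $v$. For a committee $S$, we have
  $z_j\ge\theta$ if and only if $|S\cap B_{v,\theta}|\ge j$. So the utility of
  $v$ equals $\int_0^\infty W_v(|S\cap B_{v,\theta}|)\,d\theta$. At most $n$
  distinct nonempty sets occur in this integral, and we replace $v$ by one voter
  for each of them, with a suitable multiple of $W_v$ as her utility. Now apply
  Theorem~\ref{thm:main} or Corollary~\ref{cor:plane}.
\end{proof}

\subsection{Hardness in three dimensions}

The reduction rests on the well-known fact that points on the moment curve have
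a complete Delaunay graph (see, e.g., \cite{Eri03}), which we verify directly.
For maximum coverage, a related hardness result for halfspaces in $\R^4$ appears
in \cite{BKL12}.

\begin{theorem}\label{thm:hard}
  Let $\varphi\colon\mathbb{N}\to\mathbb{Q}$ be a fixed nondecreasing concave
  function with $\varphi(0)=0$ that is not linear. Unless
  $\mathsf{P}=\mathsf{NP}$, the Thiele rule of $\varphi$ has no PTAS on ball
  instances over Euclidean $\R^3$. If $\varphi(2)<2\varphi(1)$, as for PAV, this
  holds even when all candidates have radius zero.
\end{theorem}
\begin{proof}
  We reduce from maximum independent set in cubic graphs, which has no PTAS
  unless $\mathsf{P}=\mathsf{NP}$ \cite{AK00}. Let $\Gamma$ be a cubic graph on
  $\{1,\dots,N\}$. For each vertex $i$, place a candidate of radius zero at
  $p(i)$, where $p(t)=(t,t^2,t^3)$.

  For an edge $ij$, put $s=i+j$ and consider the polynomial
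  \[
    P(t)=(t-i)^2(t-j)^2\,(t^2+2st+1+3s^2-2ij).
  \]
  It vanishes at $i$ and $j$ and is at least $1$ at every other positive
  integer. Expanding it gives $P(t)=t^6+t^4+c_3t^3+c_2t^2+c_1t+c_0$ with integer
  coefficients. For $z=\frac12(-c_1,\,1-c_2,\,-c_3)$ we therefore have
  \[
    \|p(t)-z\|^2=P(t)+\|z\|^2-c_0 .
  \]
  Place a voter at $z$, and give her a rational radius whose square lies in
  $[\|z\|^2-c_0,\ \|z\|^2-c_0+1)$. Among the vertex candidates, she approves
  exactly $i$ and $j$. All these numbers can be chosen with $O(\log N)$ bits.

  Let $w_q=\varphi(q)-\varphi(q-1)$, and let $\ell\ge1$ be the least index with
  $w_{\ell+1}<w_\ell$. Then $w_1=\dots=w_\ell>0$. Add $\ell-1$ \emph{universal}
  candidates, with radii so large that every voter approves them. If
  $\varphi(2)<2\varphi(1)$, then $\ell=1$ and none are added.

  By trying all values, we may assume that we know the independence number
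  $\alpha$ of $\Gamma$. Since $\alpha\ge N/4$, there are $3N/2\le6\alpha$
  voters. Set $k=\alpha+\ell-1$. Exchanging a vertex candidate for a universal
  one never lowers the score. So every committee can be turned, without loss,
  into one that consists of all universal candidates and a set $W$ of $\alpha$
  vertices. If $W$ spans $e(W)$ edges, then $3\alpha-2e(W)$ edges have exactly
  one endpoint in $W$, and the score is
  \[
    \tfrac{3N}{2}\,\varphi(\ell-1)+3\alpha w_\ell-(w_\ell-w_{\ell+1})\,e(W).
  \]
  The maximum is attained with $e(W)=0$, and it is at most $6\ell\alpha w_\ell$.
  A $(1-\eps)$-approximate committee thus yields a set $W$ with
  \[
    e(W)\le\frac{6\ell w_\ell}{w_\ell-w_{\ell+1}}\,\eps\alpha .
  \]
  Deleting one endpoint of each of these edges leaves an independent set of size
  $(1-O(\eps))\alpha$, where the constant depends only on $\varphi$. A PTAS for
  the rule would therefore give a PTAS for independent set in cubic graphs.
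\end{proof}

\end{document}
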